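# The capacity–quasi-local mass inequality beyond mean convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantoulidis, Miao and Tam bounded the boundary capacity of an asymptotically flat 3-manifold of nonnegative scalar curvature, assuming $H<4|\nabla\phi|$ on the boundary, where $\phi$ is the capacity potential. We prove the same sharp bound when boundary components of positive Gauss curvature $K$ satisfy only $H\le 4|\nabla\phi|+2\sqrt K$. The bound holds on each such component separately, and for that statement the constant $2$ is optimal. We also remove the sign assumption from their Schwarzschild rigidity theorem. The key step is a sharp inequality for Dirac operators with sign-changing potentials. It shows that the Shi–Tam theorem on the Brown–York mass holds with $H>0$ replaced by $H\ge-2\sqrt K$.

## 1. Introduction

Let $(M^3,g)$ be connected, complete and asymptotically flat, with one end, in the sense of [MMT]. Assume that $R_g\ge0$ and that $\Sigma=\partial M$ is compact and orientable. Let $\gamma$ be the induced metric, $K$ its Gauss curvature, and $H$ the mean curvature for the normal pointing into $M$. Let $\phi$ be harmonic with $\phi|_\Sigma=1$ and $\phi\to0$ at infinity. The capacity is
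$$\mathcal C=\frac1{4\pi}\int_\Sigma|\nabla\phi|.$$

For compact manifolds, mean curvature refers to the outward normal. Let $\Lambda(\Sigma,\gamma)$ be the supremum of $\frac1{8\pi}\int_{\partial X}H$ over compact connected 3-manifolds $X$ with $R\ge0$, $H>0$ and boundary $(\Sigma,\gamma)$. A sphere with $K>0$ embeds isometrically in $\mathbb R^3$ as a convex surface, with mean curvature $H_0\ge2\sqrt K$.

### Previous results

The main theorem of Mantoulidis–Miao–Tam [MMT, Theorem 1.5] states that if $H<4|\nabla\phi|$ on $\Sigma$, then
$$2\,\mathcal C\le\Lambda(\Sigma,\gamma)+\frac1{8\pi}\int_\Sigma H. \tag{1}$$
If equality holds, then $\Sigma$ is connected, $g$ is scalar-flat, and the completion of $(M,\phi^4g)$ is a flat mean-convex handlebody. If moreover $\Sigma$ is a sphere and $H$ is a *nonnegative* constant, then $M$ is a Schwarzschild exterior.

Their hypothesis says that the compactification $(M,\phi^4g)$ has positive boundary mean curvature
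$$\hat H=4|\nabla\phi|-H,$$
and (1) says that $\int\hat H\le8\pi\Lambda$. Weakening the hypothesis therefore requires a sharp bound for total mean curvature without mean convexity. The following is known for compact manifolds with $R\ge0$.

* Shi and Tam [ST1] proved $\int H\le\int H_0$ on each boundary component when $K>0$ and $H>0$. They later allowed $H\ge0$ and $K\ge0$ [ST3], and recorded there as open the case in which $H$ is negative somewhere. In [ST2] some negative mean curvature is allowed if positive interior scalar curvature compensates for it.
* Bär [B1] and Frenck–Hanke–Hirsch [FHH] bounded $\int H$ on spin manifolds with $H\ge-\eta$. For boundaries isometric to Euclidean hypersurfaces, Bär's bound is $2(|\Sigma|\int H_0^2)^{1/2}+\eta|\Sigma|$, which is at least twice the Shi–Tam value.
* Some lower bound on $H$ is necessary, by Bär [B2]. Wang [W] showed that this is so for every boundary metric.

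Bray and Miao [BM] proved a different capacity bound,
$$\mathcal C\le\sqrt{\frac{|\Sigma|}{16\pi}}\left(1+\sqrt{\frac1{16\pi}\int_\Sigma H^2}\right),$$
for connected $\Sigma$ and under a topological assumption on $M$. Jauregui [J] discusses both bounds in his study of the maximum capacity of given boundary data.

To my knowledge, the sharp Shi–Tam inequality was not known under any negative lower bound on $H$ that depends only on the boundary metric.

### New results

**Theorem A.** *Let $(M,g)$ be as above. Suppose that each component of $\Sigma$ satisfies one of the conditions*

* (a) $H<4|\nabla\phi|$;
* (b) $K>0$ *and* $H\le4|\nabla\phi|+2\sqrt K$.

*Then the following hold.*

1. *Inequality (1) holds. Moreover, each component $\Sigma_j$ satisfying (b) obeys*
$$4\int_{\Sigma_j}|\nabla\phi|\le\int_{\Sigma_j}(H_0+H). \tag{2}$$
2. *If equality holds in (1), then $\Sigma$ is connected, $g$ is scalar-flat, and the completion of $(M,\phi^4g)$ is a flat mean-convex handlebody.*
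3. *Suppose $\Sigma$ consists of spheres of constant mean curvature, of any sign. Then equality holds in (1) if and only if $M$ is the exterior of a rotationally symmetric sphere in a Schwarzschild manifold, whose mass may have any sign.*

The corresponding result for compact manifolds holds in all dimensions $n\ge3$. On an $(n-1)$-manifold with scalar curvature $S>0$, put
$$\kappa=\sqrt{\frac{(n-1)S}{4(n-2)}}.$$
Thus $\kappa=\sqrt K$ when $n=3$. Call a closed connected $(n-1)$-manifold *convex* if it is isometric to a hypersurface of $\mathbb R^n$ with positive definite second fundamental form. We write $H_0$ for the mean curvature of that hypersurface.

**Theorem B.** *Let $X^n$ be compact and connected with $R\ge0$, and spin if $n\ge4$. Suppose that on each boundary component*
$$\text{either}\quad H\ge0,\qquad\text{or}\quad S>0\ \text{ and }\ H\ge-2\kappa. \tag{3}$$
*Then every convex boundary component $\Sigma_j$ satisfies*
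$$\int_{\Sigma_j}H\le\int_{\Sigma_j}H_0 .$$
*If all components are convex and equality holds on all of them, then $X$ is isometric to a convex domain in $\mathbb R^n$.*

**Theorem C (sharpness).**

1. *Inequality (2) and Theorem B become false if the constant $2$ in (b), respectively (3), is replaced by any larger constant.*
2. *For every $c>4$, inequality (1) fails for some scalar-flat $M$ whose boundary is a single round sphere with $H<c\sqrt K$.*

For the summed inequality (1), the best constant in (b) therefore lies in $[2,4]$. I do not determine it.

Theorems A and B have two immediate consequences.

* If $K>0$ and $H\le2\sqrt K$, then $\mathcal C\le\frac1{16\pi}\int_\Sigma(H_0+H)$. Both the hypothesis and the bound involve only the boundary data $(\gamma,H)$, and the topology of $M$ is arbitrary. For round $\gamma$ and nonconstant $H$, this is strictly stronger than the Bray–Miao bound, by Cauchy–Schwarz.
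* Suppose $\Sigma$ also bounds a compact region with $R\ge0$ and mean curvature $H$. If $K>0$ and $-2\sqrt K\le H\le4|\nabla\phi|+2\sqrt K$, then $\mathcal C\le\frac1{8\pi}\int_\Sigma H_0$. This Szegő-type inequality was proved in [MMT, Corollary 1.6] for $0<H<4|\nabla\phi|$.

### Method

From the interior we retain one fact: a certain eigenvalue of $D-H/2$ is nonnegative, where $D$ is the boundary Dirac operator. We then deform the *function* $H$ by a parabolic equation. The deformation preserves the eigenvalue condition, makes $H$ positive, and decreases $\int H$ by an arbitrarily small amount. The deformed function need not be the mean curvature of any fill-in. Finally, we show that the eigenvalue condition also persists along the quasi-spherical flow of Bartnik and Shi–Tam.

The use of boundary Dirac eigenvalues goes back to Herzlich [H] and Hijazi–Montiel–Zhang [HMZ]. Raulot related them to $\hat H$ in [R1]. In [R2] he used the Shi–Tam extension to prove the case of Theorem 3.1 below in which the potential is constant.

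## 2. A boundary eigenvalue

In Sections 2 and 3, $(\Sigma^{n-1},\gamma)$ is a closed connected spin manifold with $S>0$. Let $D$ be its Dirac operator if $n-1$ is even, and the direct sum of that operator and its negative if $n-1$ is odd. This is the operator induced on the boundary of a spin $n$-manifold. Our sign convention is $\Delta=\operatorname{div}\nabla$.

We have $D^2=\nabla^*\nabla+S/4$ and $|\nabla\psi|^2\ge|D\psi|^2/(n-1)$. These give Friedrich's inequality $\|D\psi\|_{L^2}\ge\|\kappa\psi\|_{L^2}$. Hence $D$ is invertible. By operator monotonicity of the square root,
$$|D|\ge\kappa\quad\text{as quadratic forms on }H^{1/2}. \tag{4}$$

Suppose $D\psi=W\psi$ for a real function $W$. Then $D^2\psi=\nabla W\cdot\psi+W^2\psi$. Clifford multiplication is skew-Hermitian, so
$$\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\left(\tfrac S4-W^2\right)|\psi|^2. \tag{5}$$
In particular,
$$\Delta|\psi|^2\ge a(\kappa^2-W^2)|\psi|^2,\qquad a=\frac{2(n-2)}{n-1}. \tag{6}$$

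For a smooth real function $V$, list the eigenvalues of $D-V$ with multiplicity:
$$\dots\le\lambda_0(\gamma,V)\le\lambda_1(\gamma,V)\le\lambda_2(\gamma,V)\le\cdots.$$
We fix the indexing by requiring that $\lambda_0(\gamma,0)<0<\lambda_1(\gamma,0)$ and that $s\mapsto\lambda_j(\gamma,sV)$ be continuous on $[0,1]$. Note that $\lambda_1(\gamma,V)$ may be negative.

**Lemma 2.1.** *Let $(\gamma_t,V_t)$ be a smooth path with $S>0$. Then $\lambda(t)=\lambda_j(\gamma_t,V_t)$ is locally Lipschitz. Wherever it is differentiable, there is an $L^2$-unit eigenspinor $\psi$ for $\lambda(t)$ with*
$$\lambda'=-\int_\Sigma\Big(\dot V|\psi|^2+\tfrac12\sum_{i,l}\dot\gamma(e_i,e_l)\operatorname{Re}\langle e_i\cdot\nabla_{e_l}\psi,\psi\rangle\Big). \tag{7}$$

*Proof.* Identify the spinor bundles as in Bourguignon–Gauduchon [BG], and conjugate by the square root of the volume ratio. This gives a smooth family $L_t$ of self-adjoint elliptic operators on one Hilbert space, with domain $H^1$.

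By standard perturbation theory [K], the ordered eigenvalues of such a family have a locally Lipschitz enumeration, unique up to a shift of index. Apply this to the two-parameter family $(\gamma_t,sV_t)$. Since $D_{\gamma_t}$ is always invertible, our normalization at $s=0$ holds for all $t$ once it holds for one.

Let $t_k\to t$, and let $\psi_k$ be unit eigenspinors for $\lambda(t_k)$. By the elliptic estimate, a subsequence converges in $L^2$ to a unit eigenspinor $\psi$ for $\lambda(t)$. The identity
$$(\lambda(t_k)-\lambda(t))(\psi_k,\psi)=(\psi_k,(L_{t_k}-L_t)\psi)$$
gives $\lambda'=\operatorname{Re}(\dot L\psi,\psi)$. By the variation formula of [BG],
$$\dot L=-\dot V-\tfrac12\sum\dot\gamma(e_i,e_l)\,e_i\cdot\nabla_{e_l}+Y\cdot$$
for a real vector field $Y$. The last term does not contribute to the real part. ∎

Applying (7) to a segment of potentials gives
$$\min(V-W)\le\lambda_j(\gamma,W)-\lambda_j(\gamma,V)\le\max(V-W). \tag{8}$$

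We will use Gronwall's inequality in the following form: a Lipschitz function with $\lambda(0)\ge0$ and $\lambda'\ge-C|\lambda|$ almost everywhere stays nonnegative.

## 3. The spectral inequality

A convex $\Sigma$ is a sphere of dimension at least two, so it has a unique spin structure.

**Theorem 3.1.** *Let $(\Sigma,\gamma)$ be convex. Let $V$ be smooth, with $V\ge-\kappa$ and $\lambda_1(\gamma,V)\ge0$. Then*
$$2\int_\Sigma V\le\int_\Sigma H_0. \tag{9}$$
*If equality holds, then $V\ge\kappa$ everywhere.*

### Step 1. Positive potentials

Suppose $V>0$. Let $\Sigma_r\subset\mathbb R^n$ be the outer parallel hypersurface at distance $r$. Denote its metric by $\gamma_r$, its second fundamental form by $A_0$, its mean curvature by $H_0$, and its scalar curvature by $S=H_0^2-|A_0|^2>0$.

We use the following facts from [ST1, Theorem 2.1 and Lemma 4.2]. The problem
$$2H_0\,\partial_ru=2u^2\Delta u+(u-u^3)S,\qquad u|_{r=0}=\frac{H_0}{2V},$$
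has a smooth positive solution for all $r\ge0$, and
$$u=1+m_0|x|^{2-n}+O(|x|^{1-n})$$
for a constant $m_0$. The quantity $\int_{\Sigma_r}H_0(1-u^{-1})$ is nonincreasing and converges to a positive multiple of $m_0$.

Put $V_r=H_0/(2u)$ and $A=A_0/u$. Since $\partial_rH_0=-|A_0|^2$, we have
$$\dot\gamma=2uA,\qquad \dot V=-\tfrac12\Delta u+\tfrac u4\left(S-4V_r^2-|A|^2\right).$$
Let $\lambda(r)=\lambda_1(\gamma_r,V_r)$. Substitute these formulas into (7), integrate by parts, and use (5) with $W=V_r+\lambda$. The result is
$$\lambda'=\int u\sum_i\left|\nabla_{e_i}\psi+\tfrac12A(e_i)\cdot\psi\right|^2+\int u\left(V_r^2-(V_r+\lambda)^2\right)|\psi|^2 .$$
Thus $\lambda'\ge-C|\lambda|$ on each bounded interval, and so $\lambda(r)\ge0$ for all $r$.

A parallel spinor of $\mathbb R^n$ restricts on $\Sigma_r$ to a solution of $D\psi=\frac12H_0\psi$. By (8), $\lambda_0(\gamma_r,H_0/2)<0$. The eigenvalue zero therefore has index at least one, which gives
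$$\lambda_1(\gamma_r,H_0/2)\le0.$$

If (9) failed, then $m_0<0$. For large $r$ we would have $u<1$, that is, $V_r>H_0/2$ on $\Sigma_r$. Then (8) would give $\lambda(r)<0$, a contradiction. This proves (9) for $V>0$.

### Step 2. A flow for sign-changing potentials

Now keep $\gamma$ fixed and assume only $V\ge-\kappa$. For $k\ge1$, evolve $V$ by
$$\partial_tV=-\Delta v+a(\kappa^2-V^2)v,\qquad v=e^{-kV/\kappa}. \tag{10}$$
In terms of $z=V/\kappa$, this is the forward parabolic equation
$$\partial_tz=\frac k\kappa e^{-kz}\left(\Delta z-k|\nabla z|^2\right)+a\kappa(1-z^2)e^{-kz}. \tag{11}$$

The constant $-1$ is a solution, and $Z=\max\{1,\max z(\cdot,0)\}$ is a supersolution. Hence $-1\le z\le Z$ as long as the solution exists. The function $v$ satisfies
$$\partial_tv=\frac{kv}{\kappa}\Delta v-ak\kappa(1-z^2)v^2 .$$
For fixed $k$ this equation is uniformly parabolic with bounded source. The Krylov–Safonov and Schauder estimates therefore give a smooth solution for all $t\ge0$.

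*The flow preserves the condition $\lambda_1\ge0$.* Indeed, let $\lambda(t)=\lambda_1(\gamma,V_t)$. By (7), and by (6) with $W=V+\lambda$,
$$
\begin{aligned}
\lambda'&=\int v\left(\Delta|\psi|^2-a(\kappa^2-V^2)|\psi|^2\right)\\
&\ge a\int v\left(V^2-(V+\lambda)^2\right)|\psi|^2\ \ge\ -C|\lambda|
\end{aligned}
$$
on each bounded time interval.

The integral of $V$ evolves by
$$\frac d{dt}\int V=a\int\kappa^2(1-z^2)e^{-kz}. \tag{12}$$

### Step 3. Proof of (9)

First suppose that initially $z\ge-1+\delta$, where $0<\delta\le\frac12$. In this step $C_1$ and $C_2$ denote constants independent of $k$.

Let $\mu(t)=\min z(\cdot,t)$. While $\mu\le\frac12$, equation (11) shows that $\mu$ is nondecreasing and that, almost everywhere,
$$\mu'\ge a\delta(\min\kappa)\,e^{-k/2}.$$
Hence there is a time $T_k\le C_1e^{k/2}$ at which $z\ge\frac12$ everywhere.

The integrand in (12) is negative only where $1<z\le Z$. Therefore $\frac d{dt}\int V\ge-C_2e^{-k}$.

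The potential $V_{T_k}$ is positive and has $\lambda_1\ge0$, so Step 1 applies to it. We obtain
$$\int V_0\le\int V_{T_k}+C_1C_2e^{-k/2}\le\frac12\int H_0+C_1C_2e^{-k/2}.$$
Letting $k\to\infty$ proves (9) in this case.

Now suppose only that $z\ge-1$. If $z\equiv-1$, then (9) is trivial. Otherwise run (10) with $k=1$. The strong maximum principle, applied to $z+1$, gives $z>-1$ for all $t>0$. Apply the case just proved to $V_t$ and let $t\to0$.

### Step 4. Equality

Suppose equality holds in (9). Inequality (9) holds along every flow (10), so (12) gives
$$\int\kappa^2(1-z^2)e^{-kz}\le0\qquad\text{for all }k\ge1,$$
where $z$ is the initial function.

If $z$ took a value in $(-1,1)$, this integral would be at least $c\,e^{-kz_1}-Ce^{-k}$ for some $z_1<1$ and $c>0$. That is positive for large $k$. Since $\Sigma$ is connected, it follows that $z\equiv-1$ or $z\ge1$ everywhere. The first alternative contradicts $\int V>0$. ∎

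## 4. Compact manifolds

**Proposition 4.1.** *Let $X$ be a compact connected spin manifold with $R\ge0$. Let $\Sigma$ be a boundary component with $S>0$, and suppose all other boundary components satisfy (3). Then $\lambda_1(\gamma,H/2)\ge0$ on $\Sigma$.*

No bound on $H$ is assumed on $\Sigma$ itself. This will matter in Section 5.

*Proof.* Let $\mathcal D$ be the Dirac operator of $X$. If $\mathcal D\Psi=0$, the integrated Lichnerowicz formula [HMZ] reads
$$\int_X\Big(|\nabla\Psi|^2+\frac R4|\Psi|^2\Big)=\int_{\partial X}\Big\langle\Big(D-\frac H2\Big)\Psi,\Psi\Big\rangle. \tag{13}$$

On $\Sigma$ put $V=H/2$ and $L_s=D-sV$. For $s\in[0,1]$ and real $b\notin\operatorname{spec}L_s$, impose the following boundary condition on $H^1$ spinors:

* on $\Sigma$, the trace lies in the spectral subspace of $L_s$ for $(-\infty,b)$;
* on the other components, it lies in the spectral subspace of $D$ for $(-\infty,0]$.

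This is a generalized Atiyah–Patodi–Singer condition. With it, $\mathcal D$ is Fredholm and its kernel consists of smooth spinors [BB]. Denote the index by $I(s,b)$, and set
$$J(s,b)=\max\{j:\lambda_j(\gamma,sV)<b\}.$$

We claim that $I-J$ is constant. When $b$ increases past an eigenvalue, both $I$ and $J$ increase by its multiplicity. For fixed $b$, the number $J$ is locally constant in $s$. So is $I$, because the spectral projection is norm-continuous in $s$ on $H^{1/2}$. To see this, note that the projections at $s$ and $s'$ differ, up to sign, by
$$\frac{s-s'}{2\pi}\int_{\mathbb R}(L_s-b-iy)^{-1}V(L_{s'}-b-iy)^{-1}\,dy,$$
and that the integrand has norm $O((1+|y|)^{-3/2})$ from $L^2$ to $H^{1/2}$. This proves the claim.

At $(s,b)=(0,0)$ we have $J=0$. Since $D$ anticommutes with Clifford multiplication by the normal, the adjoint boundary condition is the spectral subspace of $D$ for $(-\infty,0)$. It is contained in the original one, so $I(0,0)\ge0$. Thus $I\ge J$ for all $(s,b)$.

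Suppose $\lambda_1(\gamma,V)<0$, and choose $b\in(\lambda_1(\gamma,V),0)$ outside the spectrum of $L_1$. Then $I(1,b)\ge1$. Hence some $\Psi\ne0$ satisfies $\mathcal D\Psi=0$ and the boundary condition for $(1,b)$.

The other components contribute nonpositive terms to the right side of (13). This is clear where $H\ge0$, and it follows from (4) where $H\ge-2\kappa$. Therefore
$$0\le\int_X|\nabla\Psi|^2\le b\int_\Sigma|\Psi|^2 .$$
So $\Psi$ is parallel and vanishes on $\Sigma$. Then $\Psi=0$, a contradiction. ∎

**Proof of Theorem B.** Orientable 3-manifolds are spin. If $n=3$ and $X$ is not orientable, pass to the orientation cover. Condition (3) is preserved, and each convex component lifts isometrically.

A convex component satisfies $H\ge-2\kappa$ under either alternative in (3). Proposition 4.1 and Theorem 3.1, with $V=H/2$, give the inequality.

If all components are convex and equality holds on each, Theorem 3.1 gives $H\ge2\kappa>0$ on $\partial X$. The rigidity statement of Shi–Tam [ST1, Theorems 1 and 4.1] then shows that $X$ is a convex Euclidean domain. ∎

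## 5. Capacity

We prove (2) in all dimensions. Put $c_n=2(n-1)/(n-2)$ and $\hat H=c_n|\nabla\phi|-H$.

**Proposition 5.1.** *Let $M^n$ be connected, complete and asymptotically flat, with one end, compact boundary and $R\ge0$. Assume $M$ is spin if $n\ge4$. Suppose each boundary component satisfies (3) with $\hat H$ in place of $H$. Then each convex component $\Sigma_1$ satisfies*
$$\int_{\Sigma_1}\hat H\le\int_{\Sigma_1}H_0,$$
*and equality implies $\hat H\ge2\kappa$ on $\Sigma_1$.*

*Proof.* Let $\phi_1$ be the harmonic function that equals $1$ on $\Sigma_1$, vanishes on the other components, and tends to $0$ at infinity. Then $0\le\phi_1\le\phi$. For small $\delta>0$, the function
$$w=\delta^2+(1-\delta^2)\phi-\delta\phi_1$$
is positive and harmonic. Hence $g_\delta=w^{4/(n-2)}g$ has nonnegative scalar curvature. For the normal $\nu$ pointing out of $M$, its boundary mean curvature is
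$$w^{-2/(n-2)}\left(-H+c_n\,\partial_\nu w/w\right).$$

On the components other than $\Sigma_1$ we have $w=1$. By Hopf's lemma $|\nabla\phi_1|>0$ there, so for small $\delta$
$$\partial_\nu w=(1-\delta^2)|\nabla\phi|+\delta|\nabla\phi_1|\ge|\nabla\phi| .$$
These components therefore satisfy (3) for $g_\delta$.

At infinity, $w\to\delta^2$, and $|\nabla w|=o(|x|^{-1})$ by the interior gradient estimate. So sufficiently large coordinate spheres are mean-convex for $g_\delta$. Cut $M$ along one of them and apply Proposition 4.1, on the orientation cover if necessary.

On $\Sigma_1$ the factor $w=1-\delta$ is constant. Undoing this scaling gives
$$\lambda_1\Big(\gamma,\ \tfrac12\Big(-H+\frac{c_n\,\partial_\nu w}{1-\delta}\Big)\Big)\ge0 .$$
Let $\delta\to0$. By (8), $\lambda_1(\gamma,\hat H/2)\ge0$. Now apply Theorem 3.1. ∎

**Proof of Theorem A, parts 1 and 2.** Proposition 5.1 gives (2). Let $\Sigma''$ be the union of the components satisfying (b), and let $\Sigma'=\Sigma\setminus\Sigma''$.

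If $\Sigma'$ is nonempty, we use the following case of [MMT, Theorem 3.3]. The bound $\int H\le8\pi\Lambda$ remains valid for mean-convex fill-ins that have $R\ge0$ away from interior singularities of two kinds:

* isolated points near which the metric is $W^{1,p}$ with $p>3$;
* corners along closed two-sided surfaces, across which the mean curvature does not increase in the direction of the chosen normal.

By [MMT, Lemma 6.1], the completion of $(M,\phi^4g)$ has at most one singular point, and it is of the first kind. To each component of $\Sigma''$, glue the Euclidean convex body that it bounds. The resulting corners are of the second kind, because
$$\hat H\ge-2\sqrt K\ge-H_0 .$$
The remaining boundary is $\Sigma'$, where $\hat H>0$. Hence
$$\int_{\Sigma'}\hat H\le8\pi\Lambda(\Sigma',\gamma). \tag{14}$$
If $\Sigma'$ is empty, we read both sides as zero.

Next we claim that
$$8\pi\Lambda(\Sigma',\gamma)+\int_{\Sigma''}H_0\le8\pi\Lambda(\Sigma,\gamma). \tag{15}$$
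Take any smooth mean-convex fill-in of $\Sigma'$ with $R\ge0$, together with the convex bodies bounded by the components of $\Sigma''$. Multiply each metric by $(1+\varepsilon f)^4$, where $\Delta f=-1$ and $f$ vanishes on the boundary. This makes the scalar curvature positive, preserves the boundary metric, and changes $H$ by $O(\varepsilon)$. Interior connected sums [GL] now give a connected fill-in of $\Sigma$. Letting $\varepsilon\to0$ proves (15).

Inequalities (2), (14) and (15) give $\int_\Sigma\hat H\le8\pi\Lambda(\Sigma,\gamma)$, which is (1).

If equality holds in (1), then it holds in (2) on each component of $\Sigma''$. By Proposition 5.1, $\hat H>0$ there. Thus $H<4|\nabla\phi|$ on all of $\Sigma$, and part 2 follows from the equality statement of [MMT] recalled in Section 1. ∎

## 6. Schwarzschild rigidity for either sign of $H$

We now prove part 3 of Theorem A. Every rotationally symmetric sphere in a Schwarzschild manifold gives equality in (1), by [MMT, Section 7.1].

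Conversely, suppose equality holds. By part 2, the completion $\Omega=M\cup\{p\}$ of $(M,\phi^4g)$ is a flat 3-ball. Its developing map is an isometric immersion $\iota:\Omega\to\mathbb R^3$, and we may assume $\iota(p)=0$.

The function $G=\phi^{-1}-1$ is harmonic for the flat metric away from $p$. It is positive in the interior, tends to $+\infty$ at $p$, and vanishes on $\partial\Omega$. Moreover,
$$4|\nabla G|-\hat H=H\quad\text{is constant on }\partial\Omega. \tag{16}$$

We use the Alexandrov–Serrin reflection method [S]; compare [N] for a related exterior problem. Since $\iota$ need not be injective, we reflect inside $\Omega$.

**The critical position.** Fix a unit vector $e\in\mathbb R^3$, viewed also as a parallel vector field on $\Omega$. Put $h=\iota\cdot e$, and let $\nu$ be the outward normal. Call $s\in\mathbb R$ *good* if both of the following hold:

* $\nu\cdot e>0$ on $\partial\Omega\cap\{h\ge s\}$;
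* whenever $h(x)>s$, the geodesic segment $x-\tau e$, $0<\tau\le2(h(x)-s)$, exists and lies in the interior of $\Omega$.

All large $s$ are good, and any value above a good value is good. Goodness is an open condition, by compactness and because such a segment can first meet $\partial\Omega$ only where $\nu\cdot e\le0$. So the good values form an interval $(t,\infty)$.

By continuity, the reflection $\mathcal R(x)=x-2(h(x)-t)e$ maps $\{h\ge t\}$ into $\Omega$. The open segment between $x$ and $\mathcal R(x)$ lies in the interior. Since $t$ is not good, there is a point $x\in\partial\Omega$ at which one of the following occurs:

* (i) $h(x)>t$ and $y=\mathcal R(x)\in\partial\Omega$;
* (ii) $h(x)=t$ and $\nu(x)\cdot e=0$.

We claim that $t\le0$. Suppose $t>0$. Let $U$ be the component of $\operatorname{int}\Omega\cap\{h>t\}$ adjacent to $x$, and set $w=G\circ\mathcal R-G$.

Since $p\notin\overline U$, the function $w$ is superharmonic on $U$, with value $+\infty$ at any preimage of $p$. It is nonnegative on $\partial U$. Hence $w>0$ in $U$ or $w\equiv0$.

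If $w\equiv0$, then $\mathcal R$ maps $\overline U\cap\partial\Omega$ into $\partial\Omega$. The set $(\overline U\cup\mathcal R(\overline U))\cap\operatorname{int}\Omega$ is then open and closed in $\operatorname{int}\Omega$, so it contains $p$. This is impossible because $G$ is bounded on that set. Thus $w>0$ in $U$.

**Case (i).** The reflected boundary touches $\partial\Omega$ from inside at $y$, so $\hat H(x)\ge\hat H(y)$. Hopf's lemma for $w$ gives $|\nabla G(y)|>|\nabla G(x)|$. This contradicts (16).

**Case (ii).** Choose Euclidean coordinates centered at $x$, with $x_1=h-t$ and $x_3$ along the inward normal. Locally $\Omega=\{x_3\ge f(x_1,x_2)\}$, with $\nabla f(0)=0$.

The inclusion of the reflected region gives $f(x_1,x_2)\ge f(-x_1,x_2)$ for $x_1\ge0$. Taking $x_2=0$ shows that $f_{111}(0)\ge0$. Also $f_1(0,x_2)\ge0=f_1(0,0)$, so $f_{122}(0)\ge0$. By (16),
$$4G_{13}(0)=\partial_1\hat H(0)=f_{111}(0)+f_{122}(0)\ge0 .$$
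Consequently
$$w(s,0,s)=-2G_{13}(0)s^2+O(s^3)\le O(s^3).$$
Serrin's corner lemma [S, Lemma 1] says that a positive harmonic function vanishing at such a right-angled corner has a positive first or second derivative along every nontangential entering direction. This is a contradiction, and the claim follows.

**Conclusion.** For every $e$, we have shown that $\iota\cdot e>0$ implies $\nu\cdot e>0$ on $\partial\Omega$. Hence $\iota=|\iota|\nu$ there. So $|\iota|^2$ has zero tangential derivative, and $|\iota|$ equals a constant $r>0$ on $\partial\Omega$.

By the maximum principle, $|\iota|<r$ in the interior. Thus $\iota$ restricts to a proper local diffeomorphism from the interior to the open ball of radius $r$. It is a covering map, and therefore an isometry.

It follows that $G=\alpha(|x|^{-1}-r^{-1})$ for some $\alpha>0$. In the coordinate $y=\alpha^2x/|x|^2$,
$$g=(1+G)^4|dx|^2=\Big(1+\frac{\alpha(1-\alpha/r)}{|y|}\Big)^4|dy|^2,\qquad |y|\ge\alpha^2/r .$$
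This is a Schwarzschild exterior. ∎

## 7. Proof of Theorem C

We first explain how to turn compact examples into asymptotically flat ones. Let $(X^3,\hat g)$ be compact, scalar-flat and locally conformally flat, with boundary mean curvature $\hat H$. Let $G>0$ be its Dirichlet Green function with interior pole $p$. For $t>0$ set
$$M=X\setminus\{p\},\qquad g=(1+tG)^4\hat g. \tag{17}$$
This metric is scalar-flat, and inversion at $p$ shows that it is asymptotically flat. The boundary metric is unchanged, and the capacity potential is $\phi=(1+tG)^{-1}$. On the boundary,
$$4|\nabla\phi|-H=\hat H,\qquad|\nabla\phi|=t|\nabla G| .$$

### Part 1

Take the negative-mass Schwarzschild annulus
$$X=[1,2]\times S^{n-1},\qquad \hat g=\frac{dr^2}{1+\varepsilon r^{2-n}}+r^2g_{S^{n-1}} .$$
It is scalar-flat. The inner boundary has mean curvature $-2\kappa\sqrt{1+\varepsilon}$. The outer boundary has mean curvature $H_0\sqrt{1+2^{2-n}\varepsilon}>H_0$, so the conclusion of Theorem B fails there.

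Since $\varepsilon>0$ is arbitrary, the constant in (3) is optimal. For $n=3$, construction (17) gives the same conclusion for (b) and (2).

### Part 2

We press a small dimple into the unit ball and restore the boundary metric conformally. The gain in total mean curvature comes from a cubic term, as in Wang's examples [W]. Here we also keep track of the lower bound on the mean curvature.

Fix $k\in(3,1+c/2)$. Choose a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[1,\infty)$, and satisfies
$$E:=\int_0^1y^3\chi^2(k\chi-3)\,dy>0 .$$
This holds when $\chi$ is close in $L^1$ to the indicator function of $[0,1]$.

For $x\in[0,\pi]$ put $q(x)=kx\,\chi(x/\varepsilon)$ and $\theta=x-q$. Define $\ell$ and $\zeta$ by
$$(\log\ell)'=\frac{\cos\theta-\cos x}{\sin x},\qquad\zeta'=\ell\sin\theta,$$
with $\ell=1$ and $\zeta=-\cos x$ for $x\ge\varepsilon$. In polar coordinates $(x,\omega)$ on $S^2$, set
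$$F_\varepsilon=(\ell\sin x\cos\omega,\ \ell\sin x\sin\omega,\ \zeta).$$
This map is smooth, because $\ell$ and $\zeta$ are smooth and even near $x=0$. Since $(\ell\sin x)'=\ell\cos\theta$, its induced metric is $\ell^2g_{S^2}$. Its mean curvature is $h/\ell$, where
$$h=\theta'+\frac{\sin\theta}{\sin x}.$$

We have $|\theta|\le Cx$ and $|\theta'|\le C$ uniformly in $\varepsilon$. Hence $\ell-1$, and the difference between $F_\varepsilon$ and the standard embedding, are $O(\varepsilon)$ in $C^1$ and $O(1)$ in $C^2$. Both therefore tend to zero in $C^{1,1/2}$. For small $\varepsilon$, the surface is embedded and bounds a domain $X_\varepsilon$ with uniformly $C^{1,1/2}$ boundary.

Let $w$ be harmonic on $X_\varepsilon$ with boundary value $\ell^{-1/2}$. The maximum principle and the global $C^{1,\alpha}$ estimate [GT, Theorem 8.33] give $\|w-1\|_{C^1}\to0$. The metric $\hat g=w^4g_{\mathbb R^3}$ is scalar-flat, its boundary is the unit round sphere, and
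$$\hat H=h+4w^{-3}\partial_\nu w=h+o(1).$$
Since $\chi'\le0$, we have $h\ge2-2k-O(\varepsilon^2)$. Thus $\hat H>-c$ for small $\varepsilon$.

On the other hand, Green's identity gives
$$\int_{S^2}\hat H=\int_{S^2}h+4\int_{X_\varepsilon}|\nabla w|^2\ge\int_{S^2}h,$$
where the volume integral is Euclidean. Integrating by parts and expanding,
$$
\begin{aligned}
\int_{S^2}h-8\pi&=2\pi\int_0^\varepsilon\big(q\cos x+\sin(x-q)-\sin x\big)\,dx\\
&=\frac\pi3\int_0^\varepsilon q^2(q-3x)\,dx+O(\varepsilon^6)\\
&=\frac\pi3k^2E\,\varepsilon^4+O(\varepsilon^6).
\end{aligned}
$$
This is positive for small $\varepsilon$. By [ST1], the unit round sphere has $\Lambda=1$, so $\int\hat H>8\pi\Lambda$.

Finally, apply (17) with $t$ so small that $H=4t|\nabla G|-\hat H<c$. The resulting manifold violates (1). ∎
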